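\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{color}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\definecolor{Cgrey}{rgb}{0.88,0.88,0.88}
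\newcommand{\greybox}[1]{\par\medskip\noindent\colorbox{Cgrey}{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep\relax}#1\end{minipage}}\par\medskip}

\title{Measure--valued solutions to the complete Euler system\\
as vanishing dissipation limits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of B\v rezina and Feireisl identifies the vanishing dissipation limits of the
Navier--Stokes--Fourier system as dissipative measure--valued solutions of the complete Euler system.
We give a simpler proof under the same hypotheses. It rests on three pointwise facts and needs neither
Sobolev estimates for the temperature nor a comparison lemma for concentration measures.
We also make precise how the momentum flux is to be understood on the vacuum.
An explicit shear flow shows that the truth of the statement depends on this point.
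\end{abstract}

\section{Introduction}

The density $\vr$, the momentum $\vm=\vr\vu$ and the energy $E=\frac12\vr|\vu|^2+\vr e$ of an inviscid
monoatomic gas obey the \emph{complete Euler system}

\greybox{
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\vr+\Div\vm&=0,\\
\partial_t\vm+\Div\F&=0,\qquad \F=\vr\vu\otimes\vu+p\I,\quad p=\tfrac23\vr e,\\
\partial_tE+\Div\big[(E+p)\vu\big]&=0,\\
\partial_t(\vr s)+\Div(s\vm)&\ge0.
\end{aligned}
\end{equation}
}

\noindent
Here $p$ is the pressure, $e$ the specific internal energy and $s$ the specific entropy.
We work in $Q_T=(0,T)\times\Omega$, where $\Omega=R^3/\mathbb Z^3$ is the flat torus.

B\v rezina and Feireisl \cite{BF1,BF} introduced dissipative measure--valued (DMV) solutions of \eqref{euler}.
Their result \cite[Theorem 3.4]{BF} says that weak solutions of the Navier--Stokes--Fourier system generate
such a solution when viscosity, heat conductivity, radiation and cooling vanish at suitable rates.
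We know of no other proof of this theorem. Related papers treat convergence to smooth solutions
(Feireisl \cite{F}, Feireisl, Klingenberg, and Markfelder \cite{FKM}), approximations that are assumed to be
consistent (Chaudhuri \cite{C}), and iterated limits for adiabatic exponents above $2$
(Faile, Lacroix-Violet, and Vasseur \cite{FLV}).

We reduce the theorem to three pointwise facts. Below, $\vt$ is the temperature, $\ep\mathbb S$ the viscous
stress, $\ep\vq$ the heat flux and $\sigma$ the entropy production. The symbol $\lesssim$ denotes
inequality up to a constant factor independent of the small parameter $\ep$.
\begin{itemize}
\item $(1+s)(\vr+|\vm|)\lesssim1+E^{4/5}$. This gives equi--integrability of the density, the momentum,
the entropy and its flux at once. It replaces their separate estimates in \cite{BF}, including the case analysis
for the logarithms of $\vr$ and $\vt$.
\item $|\ep\mathbb S|^2+|\ep\vq/\vt|^2\lesssim\ep(1+\vt^3)\sigma$. Both dissipative fluxes then tend to zero
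in $L^1$ by the Cauchy--Schwarz inequality. The Sobolev bounds for $\vt$ and $\log\vt$, the splitting of the
heat conductivity and the extra integration by parts in \cite{BF} all disappear.
\item $\F\ge0$ and $\tr\F=2E$. The defect in the momentum equation is non--negative by Fatou's lemma,
and taking its trace bounds it by the energy defect. No comparison result for concentration measures, such as
\cite[Lemma 2.1]{FGSW}, is required.
\end{itemize}
The only results quoted in the proof are the fundamental theorem on Young measures and the
Sobolev--Poincar\'e inequality.

Several ingredients come from earlier work. The energy and entropy bounds and the treatment of the radiative
entropy flux follow \cite{BF}. Errors are estimated by dissipation and energy in \cite{F,FKM}.
Young measures in the variable $\sqrt\vr\,\vu$ are used by Gwiazda, \'Swierczewska-Gwiazda, and
Wiedemann \cite{GSW}. Positive semi--definite defects, and the assignment of vacuum energy to the defect,
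appear in Breit, Feireisl, and Hofmanov\'a \cite{BFH1,BFH2}.

One point in the statement needs care. As a function of $(\vr,\vm,E)$, the flux $\F$ has no continuous
extension to $\vr=0$, so its mean value can be read in two ways. We prove the theorem in full for the reading
on which the proof in \cite{BF} is based. If instead $\F$ is evaluated with the convention
$|\vm|^2/\vr=0$ on the vacuum, which also appears in \cite{BF}, the statement is false in general.
For that reading we prove it with the kinetic energy left on the vacuum, if there is any, counted in the defect.

Section \ref{PP} collects the definitions. The theorem is derived in Section \ref{ZD} and stated there as
Theorem \ref{main}. Section \ref{EX}, which is not part of the proof, contains the counterexample.

\section{Preliminary material}\label{PP}

\subsection{Equation of state}

As in \cite{BF}, we set $z=\vr/\vt^{3/2}$ and suppose that
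\begin{equation}\label{eos1}
p=\tfrac23\vr e=\vt^{5/2}P(z),\qquad s=S(z),\qquad
S'(z)=-\frac32\,\frac{\frac53P(z)-zP'(z)}{z^2},\qquad \lim_{z\to\infty}S(z)=0,
\end{equation}
where $P\in C^1[0,\infty)\cap C^5(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{eos2}
0<\tfrac53P(z)-zP'(z)\lesssim z\quad\mbox{for }z>0,\qquad
\lim_{z\to\infty}\frac{P(z)}{z^{5/3}}=\Ov p>0.
\end{equation}

\subsection{State variables}

We describe the gas by $W=(\vr,\vw,p)$, with $\vw=\sqrt\vr\,\vu$, and put
\[
K=\big\{(\vr,\vw,p)\ \big|\ \vr\ge0,\ \vw\in R^3,\ p\ge\Ov p\vr^{5/3}\big\}.
\]
The following functions are continuous on the closed set $K$, vacuum included:
\begin{equation}\label{var}
\vm=\sqrt\vr\,\vw,\qquad E=\tfrac12|\vw|^2+\tfrac32p,\qquad \F=\vw\otimes\vw+p\I.
\end{equation}
Clearly $\F\ge0$ and $\tr\F=2E$.

To treat the entropy, note that $p/\vr^{5/3}=\Pi(z)$, where $\Pi(z)=P(z)/z^{5/3}$. By \eqref{eos2}, $\Pi$ decreases
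strictly to $\Ov p$, and $\Pi(z)\sim P'(0)z^{-2/3}$ as $z\to0$. Thus all states lie in $K$, and $\Pi$ is a
homeomorphism of $(0,\infty]$ onto $[\Ov p,\infty)$. Hence $s=S(\Pi^{-1}(p/\vr^{5/3}))\ge0$ is continuous on
$K\cap\{\vr>0\}$. Since $|S'(z)|\lesssim1/z$, we have $S(z)=O(|\log z|)$ as $z\to0$. Therefore
$1+S\lesssim\Pi^{1/5}$ on $(0,\infty]$, that is,
\[
\sqrt\vr\,(1+s)\lesssim\vr^{1/6}p^{1/5}\lesssim p^{3/10}.
\]
By the first inequality, $\vr s$ and $s\vm=\sqrt\vr\,s\,\vw$ extend continuously to $K$, with the value $0$ at $\vr=0$.
By the second,
\begin{equation}\label{fact1}
(1+s)(\vr+|\vm|)=\sqrt\vr\,(1+s)\,(\sqrt\vr+|\vw|)\lesssim1+E^{4/5}\quad\mbox{on }K.
\end{equation}

\subsection{Young measures}

We use the fundamental theorem in the following form, see Ball \cite{Ball}. If $W_\ep:Q_T\to K$ is bounded in $L^1$,
then a subsequence \emph{generates} a weakly--(*) measurable family of probability measures $\Lambda_{t,x}$ on $K$:
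\begin{equation}\label{ball}
g(W_\ep)\to\av{\Lambda;g}\ \mbox{weakly in }L^1(Q_T)\quad
\mbox{if $g\in C(K)$ and $g(W_\ep)$ is equi--integrable.}
\end{equation}
Applying this to $\min\{g,k\}$ and letting $k\to\infty$ gives Fatou's inequality
\begin{equation}\label{fatou}
\int_{Q_T}\varphi\,\av{\Lambda;g}\dx\dt\le\liminf_{\ep\to0}\int_{Q_T}\varphi\,g(W_\ep)\dx\dt
\quad\mbox{for }0\le g\in C(K),\ 0\le\varphi\in L^\infty(Q_T).
\end{equation}
The map $\pi:W\mapsto(\vr,\vm,E)$ is continuous. So the conservative variables $\pi(W_\ep)$ generate the
image $Y$ of $\Lambda$ under $\pi$.

\subsection{Measure--valued solutions}\label{MV}

The following is \cite[Definition 2.1]{BF}. We abbreviate $\av g=\av{Y_{t,x};g}$.

\begin{Definition}\label{dmv}
A weakly--(*) measurable family $Y_{t,x}$ of probability measures in the variables
$(\vr,\vm,E)\in[0,\infty)\times R^3\times[0,\infty)$ and a function $0\le\mathcal D\in L^\infty(0,T)$ form a
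\emph{DMV solution} of \eqref{euler} with initial data $Y_{0,x}$ if there are a matrix--valued measure $\mu_C$ on
$[0,T]\times\Omega$ and a constant $c$ such that
\begin{align}
\Big[\int_\Omega\av\vr\varphi\dx\Big]_{t=0}^{t=\tau}
&=\int_{Q_\tau}\big(\av\vr\partial_t\varphi+\av\vm\cdot\Grad\varphi\big)\dx\dt,\label{MV1}\\
\Big[\int_\Omega\av\vm\cdot\vphi\dx\Big]_{t=0}^{t=\tau}
&=\int_{Q_\tau}\big(\av\vm\cdot\partial_t\vphi+\av\F:\Grad\vphi\big)\dx\dt
-\int_{[0,\tau]\times\Omega}\Grad\vphi:\mathrm d\mu_C,\label{MV2}\\
\Big[\int_\Omega\av E\dx\Big]_{t=0}^{t=\tau}&=-\mathcal D(\tau),\label{MV3}\\
\Big[\int_\Omega\av{\vr s}\varphi\dx\Big]_{t=0}^{t=\tau}
&\ge\int_{Q_\tau}\big(\av{\vr s}\partial_t\varphi+\av{s\vm}\cdot\Grad\varphi\big)\dx\dt
\quad\mbox{if }\varphi\ge0,\label{MV4}\\
\|\mu_C\|_{\mathcal M([0,\tau]\times\Omega)}&\le c\int_0^\tau\mathcal D\dt\label{MV5}
\end{align}
for a.a. $\tau\in(0,T)$ and all smooth $\varphi$, $\vphi$ on $[0,T]\times\Omega$.
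\end{Definition}

Let $Y$ be generated as above. The means of $\vr$, $\vm$, $E$, $\vr s$ and $s\vm$ are the same for $Y$ and for $\Lambda$.
On the vacuum, however, $(\vr,\vm,E)$ does not determine $\F$. There are two ways to read $\av\F$.
\begin{itemize}
\item[(A)] It is the Young measure mean of the fluxes $\vr_\ep\vu_\ep\otimes\vu_\ep+p_\ep\I$, namely
$\av{\Lambda;\vw\otimes\vw+p\I}$. This is what the proof in \cite{BF} uses when it takes $\mu_C$ to be the
concentration defect of the fluxes.
\item[(B)] It is the $Y$--mean of $\frac{\vm\otimes\vm}\vr+\frac23\big(E-\frac{|\vm|^2}{2\vr}\big)\I$, with both quotients
set to $0$ for $\vm=0$. This is the convention for the kinetic energy in \cite[Section 2.2]{BF}.
\end{itemize}
The two integrands coincide unless $\vr=0$ and $\vw\ne0$. So the readings agree if there is no
\emph{kinetic energy on the vacuum}, by which we mean
\begin{equation}\label{V}
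\mathcal V(t)=\int_\Omega\av{\Lambda_{t,x};\tfrac12|\vw|^2\,1_{\{\vr=0\}}}\dx.
\end{equation}
We write $Y^\circ$ for the image of $\Lambda$ under $W\mapsto\pi(\vr,1_{\{\vr>0\}}\vw,p)$, which removes this energy.
Then $Y^\circ=Y$ on $\{\vr>0\}$, and $Y^\circ=Y$ altogether if $\mathcal V=0$.

\section{From the Navier--Stokes--Fourier system to measure--valued solutions}\label{ZD}

\subsection{Weak solutions}\label{WS}

The viscous stress and the heat flux are given by
\[
\mathbb S=\mu(\vt)\mathbb D+\eta(\vt)\Div\vu\,\I,\qquad
\mathbb D=\Grad\vu+\Grad^t\vu-\tfrac23\Div\vu\,\I,\qquad \vq=-\kappa(\vt)\Grad\vt,
\]
where $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{coef}
|\mu'|\lesssim1,\qquad 1+\vt\lesssim\mu,\qquad 0\le\eta\lesssim1+\vt,\qquad
1+\vt^3\lesssim\kappa\lesssim1+\vt^3.
\end{equation}
We fix a threshold temperature $\Ov\vt>0$. For $0<\ep\le1$, the radiation and cooling coefficients are
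\begin{equation}\label{scal}
a=\ep^\alpha,\quad\alpha>2,\qquad\lambda=\ep^\beta,\quad0<\beta<1.
\end{equation}
The total entropy and its production are
\[
\Sigma=\vr s+\tfrac43a\vt^3,\qquad
\sigma=\frac\ep\vt\Big(\mathbb S:\Grad\vu-\frac{\vq\cdot\Grad\vt}\vt\Big)
=\frac\ep\vt\Big(\frac\mu2|\mathbb D|^2+\eta|\Div\vu|^2+\frac\kappa\vt|\Grad\vt|^2\Big).
\]
The weak solutions considered in \cite[Sections 3.2, 3.4]{BF}, following Feireisl and Novotn\'y
\cite[Chapters 2, 3]{FN}, satisfy
\begin{align}
\partial_t\vr+\Div\vm&=0,\label{N1}\\
\partial_t\vm+\Div\big(\F+\tfrac a3\vt^4\I\big)&=\Div(\ep\mathbb S),\label{N2}\\
\partial_t\Sigma+\Div\big(\Sigma\vu+\ep\vq/\vt\big)&\ge\sigma-\lambda(\vt-\Ov\vt)^3/\vt,\label{N3}\\
\Big[\int_\Omega(E+a\vt^4)\dx\Big]_{t=0}^{t=\tau}&=-\lambda\int_{Q_\tau}(\vt-\Ov\vt)^3\dx\dt
\quad\mbox{for a.a. }\tau.\label{N4}
\end{align}
Relations (\ref{N1}--\ref{N3}) are tested with functions in $C_c^\infty([0,T)\times\Omega)$ and so include the initial data.
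Beyond this we use only that $\vr\ge0$, $\vt>0$, $\vu,\vt\in L^2(0,T;W^{1,2})$, and that all terms are integrable.

As in \cite{BF}, the initial values of $(\vr,\vm,E)$ are assumed to generate a Young measure $Y_{0,x}$, with
\begin{equation}\label{data}
(\vr,\ \vm,\ E+a\vt^4,\ \Sigma)\big|_{t=0}\to\av{Y_{0,x};(\vr,\ \vm,\ E,\ \vr s)}
\quad\mbox{as distributions on }\Omega.
\end{equation}
We omit the index $\ep$ on the solutions when no confusion can arise. We set $\mathcal E_0=\int_\Omega\av{Y_{0,x};E}\dx$.
The mass $M_\ep=\int_\Omega\vr\dx$ is constant in time and tends to $M=\int_\Omega\av{Y_{0,x};\vr}\dx\ge0$.

\subsection{The asymptotic limit}

\subsubsection{Uniform bounds}

Since $(\vt-\Ov\vt)^3\ge\frac14\vt^3-\Ov\vt^3$, relations \eqref{N4} and \eqref{data} give
\begin{equation}\label{energy}
\int_\Omega(E+a\vt^4)(\tau)\dx+\frac\lambda4\int_{Q_\tau}\vt^3\dx\dt\le\mathcal E_0+o(1),
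\end{equation}
uniformly for a.a. $\tau$. By \eqref{fact1}, the functions $\vr$, $\vm$, $\vr s$, $s\vm$ are therefore bounded in
$L^\infty(0,T;L^{5/4})$. From $\vr^{5/3}\lesssim E$ and H\"older's inequality we also get
\begin{equation}\label{small}
\|\vr\|_{L^\infty(0,T;L^{4/3})}\lesssim1,\qquad
\|a\vt^3\|_{L^\infty(0,T;L^{4/3})}\lesssim a^{1/4},\qquad
\|\lambda\vt^2\|_{L^1(Q_T)}\lesssim\lambda^{1/3}.
\end{equation}
The right--hand side of \eqref{N3} is at least $\sigma-\lambda\vt^2$, and the initial entropy is non--negative.
Testing with non--increasing functions of $t$ that approximate $1$ from below, we obtain
\begin{equation}\label{prod}
\|\sigma\|_{L^1(Q_T)}\le\|\Sigma\|_{L^\infty(0,T;L^1)}+\|\lambda\vt^2\|_{L^1(Q_T)}\lesssim1.
\end{equation}

\subsubsection{Dissipative and radiative fluxes}

As $|\mathbb S|^2=\mu^2|\mathbb D|^2+3\eta^2|\Div\vu|^2$, comparison with the three terms of $\sigma$ shows that
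\[
|\ep\mathbb S|^2+|\ep\vq/\vt|^2\le\ep\,(2\mu\vt+3\eta\vt+\kappa)\,\sigma\lesssim\ep(1+\vt^3)\,\sigma.
\]
By the Cauchy--Schwarz inequality, \eqref{energy} and \eqref{prod},
\begin{equation}\label{diss}
\|\ep\mathbb S\|_{L^1(Q_T)}+\|\ep\vq/\vt\|_{L^1(Q_T)}\lesssim(\ep/\lambda)^{1/2}=\ep^{(1-\beta)/2}\to0.
\end{equation}

The radiative flux $a\vt^3\vu$ requires a bound on the velocity. On the torus, integration by parts gives
$\|\mathbb D\|_{L^2}^2=2\|\Grad\vu\|_{L^2}^2+\frac23\|\Div\vu\|_{L^2}^2$. Since $\ep|\mathbb D|^2\lesssim\sigma$, it follows that
$\|\Grad\vu\|_{L^2(Q_T)}\lesssim\ep^{-1/2}$. With $\vv=\vu-\int_\Omega\vu\dx$ we have
$M_\ep\vu=M_\ep\vv+\int_\Omega(\vm-\vr\vv)\dx$. The Sobolev--Poincar\'e inequality
$\|\vv\|_{L^4}\lesssim\|\Grad\vu\|_{L^2}$ then yields, for a.a. $t$,
\[
M_\ep\|\vu\|_{L^4}\le\|\vm\|_{L^1}+2\|\vr\|_{L^{4/3}}\|\vv\|_{L^4}\lesssim1+\|\Grad\vu\|_{L^2}.
\]
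Together with \eqref{small}, this gives
\begin{equation}\label{rad}
M_\ep\|a\vt^3\vu\|_{L^1(Q_T)}\lesssim a^{1/4}\ep^{-1/2}=\ep^{(\alpha-2)/4}\to0.
\end{equation}

\subsubsection{The defects}

By \eqref{energy}, we may pass to a subsequence such that $W_\ep$ generates a Young measure $\Lambda$ and
\[
\F(W_\ep)+\tfrac a3\vt_\ep^4\I\to\Ov\F\quad\mbox{weakly--(*) in }\mathcal M([0,T]\times\Omega).
\]
Let $Y$ be the image of $\Lambda$ under $\pi$, and adopt reading (A). Inequality \eqref{fatou} with
$g=\xi\cdot\F\xi\ge0$, $\xi\in R^3$, shows that $\av\F$ is integrable and that the measure
$\mathfrak R=\Ov\F-\av\F\dx\dt$ is positive semi--definite. Define
\begin{equation}\label{defects}
\mu_C=-\mathfrak R,\qquad\mathcal D(\tau)=\mathcal E_0-\int_\Omega\av{Y_{\tau,x};E}\dx,
\end{equation}
so that \eqref{MV3} holds. We have $\tr\F=2E$ and $\tr(\F+\frac a3\vt^4\I)\le2(E+a\vt^4)$. Hence \eqref{energy} implies
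\[
0\le\int_{[0,T]\times\Omega}\psi(t)\,\mathrm d(\tr\mathfrak R)\le2\int_0^T\psi\,\mathcal D\dt
\quad\mbox{for all }0\le\psi\in C[0,T].
\]
In particular, $0\le\mathcal D\le\mathcal E_0$. The Euclidean norm of a positive semi--definite matrix is at most its trace,
so letting $\psi\searrow1_{[0,\tau]}$ proves \eqref{MV5} with $c=2$.

\subsubsection{The balance laws}

By \eqref{ball}, the functions $\vr$, $\vm$, $\vr s$, $s\vm$ converge weakly to their means. In view of \eqref{data},
\eqref{small}, \eqref{diss}, \eqref{rad} and $\sigma\ge0$, relations (\ref{N1}--\ref{N3}) become
\[
\partial_t\av\vr+\Div\av\vm=0,\qquad
\partial_t\av\vm+\Div\big(\av\F-\mu_C\big)=0,\qquad
\partial_t\av{\vr s}+\Div\av{s\vm}\ge0,
\]
with initial values given by $Y_{0,x}$. The use of \eqref{rad} in the last relation requires $M>0$. If $M=0$, then $Y_{t,x}$ and
$Y_{0,x}$ are carried by the vacuum, where $\vr s$ and $s\vm$ vanish, and that relation reads $0\ge0$.

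Now multiply the test functions by a smooth cut--off that decreases from $1$ to $0$ on $[\tau,\tau+h]$ with slope $O(1/h)$, and let $h\to0$.
This gives \eqref{MV1}, \eqref{MV2} and \eqref{MV4} at each Lebesgue point $\tau$ of
$t\mapsto(\av\vr,\av\vm,\av{\vr s})\in L^1(\Omega)$. The proof for reading (A) is complete.

Under reading (B), the mean $\av\F$ changes by the $\Lambda$--mean of
\[
1_{\{\vr=0\}}\big(\tfrac13|\vw|^2\I-\vw\otimes\vw\big)\quad\mbox{for }Y,\qquad
-1_{\{\vr=0\}}\vw\otimes\vw\quad\mbox{for }Y^\circ.
\]
Adding this change to $\mu_C$ preserves \eqref{MV2}. Both matrices have norm at most $1_{\{\vr=0\}}|\vw|^2$, so the left--hand side of
\eqref{MV5} grows by at most $2\int_0^\tau\mathcal V\dt$. No other term is affected, except that $Y^\circ$ lowers
$\int_\Omega\av E\dx$ by $\mathcal V\le\mathcal E_0$.

We summarize the outcome.

\greybox{
\begin{Theorem}\label{main}
Assume \eqref{eos1}, \eqref{eos2}, \eqref{coef} and \eqref{scal}. Let $(\vr_\ep,\vt_\ep,\vu_\ep)$, $\ep\to0$, be weak solutions of
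{\rm(\ref{N1}--\ref{N4})} whose initial data generate $Y_{0,x}$ as in \eqref{data}. Then a subsequence of
\[
\Big(\vr_\ep,\ \vr_\ep\vu_\ep,\ E_\ep=\tfrac12\vr_\ep|\vu_\ep|^2+\vr_\ep e(\vr_\ep,\vt_\ep)\Big)
\]
generates a Young measure $Y$ with the following properties, where $\mathcal D$ and $\mathcal V$ are given by
\eqref{defects} and \eqref{V}.
\begin{itemize}
\item[\rm(i)] Under reading {\rm(A)}, $(Y,\mathcal D)$ is a DMV solution of the Euler system with initial data $Y_{0,x}$ and $c=2$.
\item[\rm(ii)] Under reading {\rm(B)}, the same is true if $\mathcal V=0$. In general, $(Y,\mathcal D)$ satisfies
{\rm(\ref{MV1}--\ref{MV4})}, and \eqref{MV5} holds with $\mathcal D+\mathcal V$ in place of $\mathcal D$.
The pair $(Y^\circ,\mathcal D+\mathcal V)$ is always a DMV solution with initial data $Y_{0,x}$.
\end{itemize}
\end{Theorem}
}

By \eqref{energy} and \eqref{defects}, the defect also satisfies the inequality by which it is specified in \cite{BF}:
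\[
\mathcal D(\tau)\ge\liminf_{\ep\to0}\int_\Omega(E_\ep+a\vt_\ep^4)(\tau)\dx-\int_\Omega\av{Y_{\tau,x};E}\dx
\quad\mbox{for a.a. }\tau.
\]

\section{Kinetic energy on the vacuum}\label{EX}

We show that $\mathcal V$ cannot be omitted from Theorem \ref{main}(ii). Let $d=\ep^{1/3}$ and consider the shear flow
\[
\vr=d,\qquad\vt=\vt(t),\qquad
\vu=d^{-1/2}\big(1+A(t)\cos2\pi x_3,\ A(t)\sin2\pi x_3,\ 0\big).
\]
Here $\Div\vu=0$, $\vu\cdot\Grad\vu=0$, $\vq=0$, and $\mathbb S:\Grad\vu=4\pi^2\mu A^2/d$ is independent of $x$.
The function $J(\vt)=d\,e(d,\vt)+a\vt^4$ has positive derivative by \eqref{eos2}, and
$\vt\,\partial_t\Sigma=\partial_tJ(\vt)$ by \eqref{eos1}. Hence (\ref{N1}--\ref{N4}) hold, all with equality, if
\[
\frac{\mathrm dA}{\mathrm dt}=-4\pi^2\frac\ep d\,\mu(\vt)A,\qquad
\frac{\mathrm d}{\mathrm dt}\Big(J(\vt)+\frac12A^2\Big)=-\lambda(\vt-\Ov\vt)^3,\qquad
A(0)=1,\quad\vt(0)=\Ov\vt.
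\]
The solution satisfies $0<A\le1$. It also satisfies $\vt\ge\Ov\vt$, because $\vt$ increases whenever $\vt=\Ov\vt$. Consequently,
\begin{equation}\label{J}
J(\vt)\le J(\Ov\vt)+\tfrac12(1-A^2),
\end{equation}
and the solution is global. Note that $J(\Ov\vt)\to0$ as $\ep\to0$.

Since $P(z)\gtrsim z$, we have $d\,\vt\lesssim J(\vt)\lesssim1$. Thus $\mu(\vt)\lesssim1/d$ and $|A'|\lesssim\ep/d^2=\ep^{1/3}$.
It follows that $A\to1$ and, by \eqref{J}, $J(\vt)\to0$, uniformly on $[0,T]$. Therefore
\[
(\vr_\ep,\vm_\ep,E_\ep)\to(0,\ 0,\ 1+\cos2\pi x_3)\quad\mbox{uniformly on }[0,T]\times\Omega.
\]
The initial entropy tends to $0$, so \eqref{data} holds, and both $Y_{0,x}$ and $Y_{t,x}$ are the Dirac mass at this state.

Suppose that $Y$ were a DMV solution under reading (B). Then \eqref{MV3} gives $\mathcal D=0$, and \eqref{MV5} gives $\mu_C=0$.
Equation \eqref{MV2} reduces to $\frac23\Grad(1+\cos2\pi x_3)=0$, which is false. In this example $\mathcal V=1$:
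all the energy is kinetic, and reading (B) turns it into pressure.

\begin{Remark}
The same failure occurs with positive limit mass. To see this we use the existence of weak solutions
(\cite[Theorem 3.1]{FN}, as recalled in \cite[Section 3.4]{BF}) and the weak--strong uniqueness principle
\cite[Theorem 2.5]{BF}. The latter says that a DMV solution coincides with a $C^1$ solution issuing from the same data,
provided these have positive density and temperature.

Let $r\ge0$ and $f$ be smooth periodic functions of $x_3$, neither identically zero, with $rf=0$ and $\Ov p\,r^{5/3}<1$.
For small $d>0$,
\[
\vr=r+d,\qquad\vu=d^{-1/2}(f,0,0),\qquad p=1
\]
is a smooth steady Euler flow. Keep these data fixed and let $\ep\to0$. By Theorem \ref{main}(ii) and weak--strong uniqueness,
$Y^\circ$ is the Dirac mass at this flow. Hence $Y=Y^\circ$, and the viscous solutions converge to it in measure.
Now let $d\to0$, with $\ep=\ep(d)$ so small that this distance in measure and the initial radiation energy are both below $d$.
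The resulting family satisfies \eqref{data} and generates the Dirac mass at $(r,0,\frac32+\frac12f^2)$.
Again $\mathcal D=0$, while reading (B) gives the non--constant pressure $1+\frac13f^2$.

In both examples the initial measure charges the vacuum, as the hypotheses allow. We do not know whether $\mathcal V$ can be positive otherwise.
\end{Remark}

\end{document}
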